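# Finding rational points on homogeneous spaces in quantum polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that rational points on homogeneous spaces of connected linear algebraic groups with connected stabilizers can be found in quantum polynomial time. The degree of the number field and the format of the equations are fixed, while the field and the coefficients form the input. It follows that isomorphisms between arbitrary algebras or tensors of fixed dimension can be computed in quantum polynomial time. This extends algorithms known for norm equations and matrix algebras to all groups, including the exceptional ones, without the generalized Riemann hypothesis. The main step is a classical reduction to torsors of tori.

## 0. Introduction

Let $k=\mathbf Q[t]/(f)$ be a number field. The *size* of an object given by polynomials over $k$ is the number of bits needed to write down $f$ and their coefficients. Let $G$ be a connected linear algebraic $k$-group, and let $X$ be a homogeneous space of $G$ with connected geometric stabilizers.

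If $G$ is semisimple and simply connected and $X$ is a torsor, then $X$ satisfies the Hasse principle, by the theorem of Kneser, Harder and Chernousov ([PR], Chapter 6). In general the Brauer–Manin obstruction is the only one, by Sansuc [San] for torsors and by Borovoi [B96]. These theorems say when $X$ has a $k$-point. One would like to *find* such a point in time polynomial in the size of $X$. Already for conics over $\mathbf Q$ this is as hard as factoring squarefree integers (Rónyai [Ro], under GRH), so one allows a factoring oracle or a quantum computer.

The algorithms known to us concern particular groups. Conics over $\mathbf Q$ can be solved with a factoring oracle [IS]. Simon [Si] reduced norm equations to the computation of $S$-units, which Biasse and Song [BS] carried out in quantum polynomial time. For torsors of $\mathrm{PGL}_n$ the problem is to find an isomorphism between a given algebra and $M_n(k)$. Ivanyos, Rónyai and Schicho [IRS] solved it with factoring oracles when $n$ and the degree and discriminant of $k$ are bounded. Kutas and Montessinos [KM] solved it in quantum polynomial time under GRH. Here we treat all groups.

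**Theorem 0.1.** *Fix an integer $n$. There is a polynomial-time quantum algorithm for the following problem. The input is a number field $k$ of degree at most $n$, a connected linear $k$-group $G$, and a homogeneous space $X$ of $G$ with connected geometric stabilizers. The varieties $G$, $X$ and the graph of the action are given by at most $n$ equations and inequations of degree at most $n$ in at most $n$ variables. The output is a point of $X(k)$ or the statement that $X(k)=\emptyset$, and it is correct with probability at least $2/3$.*

For orbit problems no connectedness assumption is needed.

**Theorem 0.2.** *Fix an integer $n$ and a linear algebraic $\mathbf Q$-group $G$ acting on a $\mathbf Q$-variety $M$. Given a number field $k$ of degree at most $n$ and points $u,v\in M(k)$, one can decide in quantum polynomial time whether $gu=v$ for some $g\in G(k)$, and find such a $g$ if it exists.*

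In fixed dimension, this covers isomorphism of algebras given by structure constants (associative, Lie, Jordan or arbitrary), equivalence of tensors and of forms of fixed degree, and conjugacy in $G(k)$. For example, it finds a Chevalley basis in a split Lie algebra of type $E_8$ over $k$.

**Remark 0.3.** The coordinates of the point are written out in full, not as power products. We do not assume GRH. We do use the recent theorem that Landau–Siegel zeros do not exist ([OA], see also [Ba], [Ke]), in Lemma 2.2 only. Unlike [BS] and [KM], we keep the degree and the dimension bounded.

The quantum computer is needed only for factoring and for torsors of tori. Our proof rests on a field $E$ whose elements are, roughly, the numbers that can be computed from the input in polynomial time. By compactness, it suffices to find points over $E$. An algorithmic version of the fibration method, combined with Borovoi's dévissage, reduces this to torsors of simply connected groups. It also shows that $E$ has virtual cohomological dimension at most 2, so the theorems of Bayer-Fluckiger and Parimala [BP] and of Colliot-Thélène, Gille and Parimala [CTGP] apply to $E$. Two more fibrations settle the exceptional groups that these theorems do not cover.

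## 1. Main results

**1.1.** For a connected linear group $G$ in characteristic 0, we write $G^{\mathrm u}$ for its unipotent radical and $G^{\mathrm{tor}}$ for its largest toric quotient. We write $G^{\mathrm{sc}}$ for the simply connected cover of the derived group of $G/G^{\mathrm u}$. The kernel $G^{\mathrm{ssu}}$ of $G\to G^{\mathrm{tor}}$ is connected and has no nontrivial geometric characters. Varieties are quasi-projective and may be disconnected. Weil restriction is denoted by $\mathrm{Res}$.

**1.2.** A *family* consists of an affine $\mathbf Q$-variety $B$ and an affine group scheme $\mathcal G$ of finite type over $B$, acting on a locally closed subscheme $\mathcal X\subset \mathbf P^n_B$. A point $b$ of $B$ is *admissible* if one of the following holds:

(a) $\mathcal G_b$ is connected, and $\mathcal X_b$ is a homogeneous space of $\mathcal G_b$ with connected geometric stabilizers;

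(b) $\mathcal X_b$ is a torsor of $\mathcal G_b$.

The admissible points form a constructible subset of $B$.

**1.3.** Fix a finite group $\Delta$ and a $\Delta$-lattice $\Lambda$. The *torus problem* for $(\Delta,\Lambda)$ is as follows. One is given a Galois extension $L/\mathbf Q$ with group $\Delta$ and a coboundary $c\colon\Delta\to\Lambda\otimes L^\times$. One must find $z\in\Lambda\otimes L^\times$ with
$$\sigma z=c_\sigma z\qquad(\sigma\in\Delta).\tag{1}$$
This amounts to finding a rational point on a torsor of the torus with cocharacter lattice $\Lambda$.

An *oracle algorithm* is a classical randomized algorithm that may call an oracle for factoring integers and oracles for finitely many torus problems. The answers of the oracles are assumed to have polynomial size.

**Main Theorem 1.4.** *Fix a family and an integer $d$. There is a polynomial-time oracle algorithm which, given a number field $k$ of degree $d$ and an admissible $b\in B(k)$ with $\mathcal X_b(k)\neq\emptyset$, finds a point of $\mathcal X_b(k)$ with probability at least $2/3$.*

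**Theorem 1.5.** *Every torus problem can be solved in quantum polynomial time.*

**Remark 1.6.** The algorithm of Main Theorem 1.4 is a finite composition of the subroutines of Sections 3 and 4. Its existence is proved by compactness, and we obtain no bound on the exponent of the running time in terms of the family.

**1.7.** These two theorems imply Theorems 0.1 and 0.2. Indeed, Shor's algorithm [Sh] and Theorem 1.5 implement the oracles. A proposed point can be checked, and we answer "empty" if none is found within the time bound. The coefficients of the inputs of Theorem 0.1 range over a constructible set, and stratifying it gives finitely many families. For Theorem 0.2, let $B$ run over a finite affine cover of $M\times M$, let $\mathcal G$ be the stabilizer of $u$, and let $\mathcal X$ be the transporter from $u$ to $v$.

## 2. Torsors of tori

In this section we prove Theorem 1.5. As in [Si], we look for a solution in $S$-units. Set $n=|\Delta|$; we may assume $n>1$. Implied constants depend only on $(\Delta,\Lambda)$.

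**Lemma 2.1.** *Let $S$ be a finite set of primes, containing those ramified in $L$, such that all $c_\sigma$ lie in $\Lambda\otimes\mathcal O_{L,S}^\times$. Assume that*

*(a) the primes above $S$ generate the class group of $L$;*

*(b) every cyclic subgroup of $\Delta$ of prime power order lies in the decomposition group of a prime above $S$.*

*Then (1) has a solution in $\Lambda\otimes\mathcal O_{L,S}^\times$.*

*Proof.* Let $I$ and $C$ be the idèle group and the idèle class group of $L$, and let $z$ be any solution. The divisor of $z$ outside $S$ is $\Delta$-invariant. Using $p$ as a uniformizer at every place above $p\notin S$, we lift this divisor to $t\in(\Lambda\otimes I)^\Delta$.

By Tate [Ta], the map $\hat H^0(\Delta,\Lambda\otimes I)\to\hat H^0(\Delta,\Lambda\otimes C)$ is identified with the sum of the corestrictions
$$\bigoplus_v\hat H^{-2}(\Delta_v,\Lambda)\to\hat H^{-2}(\Delta,\Lambda),$$
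where $\Delta_v$ is a decomposition group. For a prime $v\notin S$ the group $\Delta_v$ is cyclic, and its cohomology is generated by corestrictions from its Sylow subgroups. By (b), there is therefore $t'\in(\Lambda\otimes I)^\Delta$, supported above $S$, with the same image as $t$. Hence
$$t=t'\,y\,N(u),\qquad y\in(\Lambda\otimes L^\times)^\Delta,\quad u\in\Lambda\otimes I,$$
where $N$ is the norm of $\Delta$. By (a), after changing $y$ we may assume that $u$ is a unit outside $S$. Then $z/y$ is the required solution. ∎

**Lemma 2.2.** *With a factoring oracle, one can produce in randomized polynomial time a set $S$ which satisfies the hypotheses of Lemma 2.1 with probability at least $9/10$.*

*Proof.* Let $D$ be the absolute value of the discriminant of $L$. For a subfield $K\subset L$, let $\kappa_K$ be the residue of $\zeta_K$ at 1. By Stark ([Sta], Lemmas 4 and 8), either $\kappa_K\gg1/\log D$, or $\kappa_K\gg1-\beta$ for a real zero $\beta\in(0,1)$ of the zeta function of a quadratic subfield of $K$. By [OA] (see also [Ke], Theorem 1), such a zero of a quadratic Dirichlet $L$-function of conductor $q$ satisfies $(1-\beta)\log q\gg1$. So $\kappa_K\gg1/\log D$ in both cases.

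Let $\chi$ be a nontrivial primitive Hecke character of $K$ which is either a character of $\mathrm{Gal}(L/K)$ or, if $K=L$, a class group character. The functional equation gives $L(s,\chi)\ll D(1+|s|)^n$ on the line $\mathrm{Re}\,s=-1/2$, and likewise for $\zeta_K$. Fix a nonzero smooth function $w$ with values in $[0,1]$ and compact support in $(0,1)$. Mellin inversion and a shift to this line give
$$\sum_{\mathfrak a}(1-\chi(\mathfrak a))\,w(N\mathfrak a/x)=\kappa_K\,x\int w+O(Dx^{-1/2}).$$
Take $x=C_0D^2$ with $C_0$ a large constant. Then $\gg x/\log D$ ideals of norm at most $x$ have $\chi(\mathfrak a)\ne1$.

At most $d_n(m)$ ideals have norm $m$, and $\sum_{m\le x}d_n(m)^2\ll x(\log x)^{n^2-1}$. By Cauchy–Schwarz, a random integer $m\le x$ is the norm of an ideal with $\chi(\mathfrak a)\neq1$ with probability $\gg(\log D)^{-n^2-1}$. In that case some prime $\mathfrak p\mid m$ of $K$ has $\chi(\mathfrak p)\ne1$.

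Start with the ramified primes and the primes occurring in the $c_\sigma$. Add the prime factors of $C_1(\log D)^{n^2+2}$ random integers $m\le x$, one integer at a time.

For (a), as long as the subgroup generated so far is proper, take $\chi$ trivial on it. Each success enlarges the subgroup, and $O(\log D)$ successes suffice. For (b), let $K$ be the fixed field of a nontrivial cyclic $\ell$-subgroup, and take $\chi$ of order $\ell$. If $\chi(\mathfrak p)\ne1$, then the decomposition group of $\mathfrak p$ in $L/K$ is the whole subgroup. The lemma follows for $C_1$ large. ∎

**2.3.** *Proof of Theorem 1.5.* Compute $\mathcal O_L$ and $S$. By [BS], Theorem 1, a quantum algorithm finds generators of $\mathcal O_{L,S}^\times$ in time polynomial in $\log D$ and the size of $S$. They are given as power products of explicit elements of $L$. Let $a_1,\dots,a_s$ be these elements, their conjugates, and the coordinates of the $c_\sigma$.

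Ge's algorithm ([Ge], see also [LS]) finds the lattice of multiplicative relations among the $a_i$ in polynomial time. For $z=\prod_i\lambda_i\otimes a_i$, equation (1) thus becomes a linear system over $\mathbf Z$ in the $\lambda_i\in\Lambda$. It is solvable by Lemma 2.1, and we solve it.

This $z$ may be too large to write out. Reduce the coordinates of the $\lambda_i$ modulo $n$. We get $z=z_0y^n$, where $z_0$ has polynomial size and can be computed. The element $z'=z/N(y)$ is another solution of (1). Since $N(z)=z^n\prod_\sigma c_\sigma$ and $N(z)=N(z_0)N(y)^n$, we have
$$(z')^n=N(z_0)\prod_\sigma c_\sigma^{-1}.$$
We compute the right-hand side, find its boundedly many $n$-th roots by factoring polynomials over $L$, and test each of them in (1). ∎

## 3. Closed fields

**3.1.** A *task* is a subset $\rho\subset\mathbf Q^m\times\mathbf Q^n$. Its *domain* is its projection to $\mathbf Q^m$. The task is *feasible* if, for every $\varepsilon>0$, some polynomial-time oracle algorithm, given $a$ in the domain, finds $x$ with $(a,x)\in\rho$ with probability at least $1-\varepsilon$.

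Let $\mathbf Q^*\subset\mathbf R^*$ be the ultrapowers of $\mathbf Q\subset\mathbf R$ for an ultrafilter on a set $J$. We write elements as sequences $(a_j)$, and "almost all $j$" refers to the ultrafilter. A subfield $E\subset\mathbf Q^*$ is *closed under $\rho$* if the following holds: whenever $a\in E^m$ and almost all $a_j$ lie in the domain of $\rho$, there is $x\in E^n$ with $(a_j,x_j)\in\rho$ for almost all $j$. We call $E$ *closed* if it is closed under every feasible task.

The next proposition is a form of Herbrand's theorem.

**Proposition 3.2.** *Let $\rho$ be a task such that, for $a$ in its domain, the relation $(a,x)\in\rho$ can be tested in polynomial time. If every closed subfield of every ultrapower of $\mathbf Q$ is closed under $\rho$, then $\rho$ is feasible.*

*Proof.* Introduce a vector-valued function symbol $s_\tau$ for each feasible task $\tau$. An *interpretation* assigns to each $s_\tau$ a function on rational tuples such that $(u,s_\tau(u))\in\tau$ for all $u$ in the domain of $\tau$. A *term* is an expression built from $m$ variables, $0$, $1$, the field operations (with $0^{-1}=0$), and the coordinates of the $s_\tau$.

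We claim that there is a finite set of $n$-tuples of terms such that, for every $a$ in the domain of $\rho$ and every interpretation, one of these tuples $t$ satisfies $(a,t(a))\in\rho$.

Suppose not. Let $J$ be the set of all finite sets of $n$-tuples of terms. For each $j\in J$, choose an input $a_j$ and an interpretation for which all tuples in $j$ fail. Choose an ultrafilter containing all the sets $\{j: t\in j\}$. The sequences $(t(a_j))_j$, where $t$ is a term evaluated in the $j$-th interpretation, form a closed field containing the coordinates of $(a_j)$. By hypothesis, some tuple of terms succeeds for almost all $j$. But this tuple belongs to almost all $j$, a contradiction.

Now evaluate the finitely many terms of the claim, using algorithms for the tasks that occur in them. Reuse the answer when a call is repeated, and return zero when a call exceeds its time bound. The number of calls is bounded, so this takes polynomial time, and we can arrange that with probability at least $1-\varepsilon$ all calls made within their domains are answered correctly. The answers then extend to an interpretation. So one of the tuples solves $\rho$, and we find it by testing. ∎

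From now until Section 7 we fix a closed field $E\subset\mathbf Q^*$.

**3.3.** *Specialization.* Any finite collection of varieties and morphisms over $E$ is defined over a finitely generated subring $A\subset E$. Since $A$ is finitely presented, the inclusion $A\subset\mathbf Q^*$ comes from homomorphisms $A\to\mathbf Q$, defined for almost all $j$. So an $E$-variety $X$ has specializations $X_j$ over $\mathbf Q$, and $X(\mathbf Q^*)$ is the ultraproduct of the sets $X_j(\mathbf Q)$. Constructible properties of $X$ hold for almost all $X_j$.

Let $b$ be a tuple of generators of $A$. When we apply an algorithm to the $X_j$, the model over $A$ is fixed and the input is $b_j$. For example, if $D_j>0$ is the common denominator of $b_j$, then $D=(D_j)$ lies in $E$.

Let $R$ be the algebraic closure of $E$ in $\mathbf R^*$. It is real closed. By Tarski's theorem, $X(R)\ne\emptyset$ if and only if $X_j(\mathbf R)\neq\emptyset$ for almost all $j$.

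**Lemma 3.4.**

*(i) $E$ is algebraically closed in $\mathbf Q^*$.*

*(ii) $E$ has a unique ordering and is dense in $R$.*

*(iii) A torsor of an $E$-torus which has a $\mathbf Q^*$-point has an $E$-point.*

*Proof.* (i) Listing the rational roots of a polynomial of given degree is feasible.

(ii) Writing a positive rational number as a sum of four squares is feasible [RS], which gives uniqueness. Separating the real roots of a polynomial of given degree by rational numbers is feasible, which gives density.

(iii) The torsor is given by a cocycle with values in $\Lambda\otimes L^\times$, where $L/E$ is a Galois splitting field with group $\Delta$. By (i), $L\otimes_E\mathbf Q^*$ is a field, so almost all $L_j$ are Galois number fields with group $\Delta$. Apply the oracle for $(\Delta,\Lambda)$. ∎

**3.5.** Let $K/E$ be a finite extension. By (i), $K^*:=K\otimes_E\mathbf Q^*$ is a field in which $K$ is algebraically closed. It is the ultraproduct of number fields $K_j$ of degree $[K:E]$. An irreducible polynomial over $K$, in any number of variables, stays irreducible over $K^*$, and so do almost all of its specializations. By Weil restriction, (iii) also holds for $K\subset K^*$.

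We call a $K$-variety $V$ *locally soluble* if, for almost all $j$, the variety $V_j$ has points in all completions of $K_j$.

## 4. Fibrations

A variety over a field is *split* if it has a geometrically integral open subscheme [Sk]. We need the fibration method over $E$ in the following form.

**Theorem 4.1.** *Let $K/E$ be finite, and let $f\colon V\to\mathbf A^N_K$ be a smooth morphism. Assume that*

*(F1) the fibres over all points of codimension at most 1 are split;*

*(F2) $f$ is equivariant for an action of $\mathbf G_m$ on $V$ and a linear action with positive weights on $\mathbf A^N_K$;*

*(F3) $V$ is locally soluble.*

*Let $U\subset\mathbf A^N_K$ be a dense open set and let $U'\to U$ be a connected finite étale cover. Then there is $a\in U(K)$ such that $V_a$ is locally soluble and $U'_a$ is connected.*

We begin with a lemma on finding $p$-adic points.

**Lemma 4.2.** *Fix a formula $\varphi(b,x)$ in the language of rings. Suppose given $b\in\mathbf Q^m$ and a prime $p$ such that*
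$$\Omega=\{x\in\mathbf Z_p^N:\ \varphi(b,x)\text{ holds in }\mathbf Q_p\}$$
*has nonempty interior. Then one can find $a\in\mathbf Z^N$ and $p^r$ with $a+p^r\mathbf Z_p^N\subset\Omega$, in expected time polynomial in $\log p$ and the size of $b$.*

*Proof.* Let $\theta(y,\xi)$ be a fixed formula, with variables $y$ in the valued field and $\xi$ in the residue field. By Pas [Pas], for all but finitely many $p$ it is equivalent to a fixed Boolean combination of two kinds of conditions on finitely many polynomials $g_i(y)$ over $\mathbf Z$. The first kind are linear inequalities and congruences in the valuations of the $g_i(y)$. The second kind are ring formulas over $\mathbf F_p$ in $\xi$ and the angular components (first nonzero digits) of the $g_i(y)$. By Kiefe [Ki], these ring formulas are equivalent to fixed Boolean combinations of assertions that a polynomial in one variable has a root in $\mathbf F_p$.

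For each remaining $p$, Macintyre's theorem [Mac] expresses $\theta$ through conditions "$g_i(y)$ is zero" and "$g_i(y)$ is an $e$-th power". In all cases, $\theta$ can be evaluated at rational $y$ in polynomial time.

Apply this to the formula "$\Omega$ contains a ball of radius $|s|$", with $s=p^r$. Once $r$ exceeds a constant multiple of the size of $b$, the lowest nonzero term in $s$ of each $g_i(b,s)$ dominates, and the truth value is periodic in $r$. The formula is true for large $r$, hence for every $r$ beyond this bound. Fix the first such $r$.

Now choose the $Nr$ base-$p$ digits of $a$ one at a time, always so that the choice can be completed. The possible next digits form a nonempty set $\{\xi\in\mathbf F_p:\theta(y,\xi)\}$. Here $\theta$ is one of $N$ fixed formulas, and $y$ consists of $b$, the part of $a$ already chosen, and two powers of $p$. For bounded $p$ we try all $\xi$.

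For large $p$, the condition on $\xi$ says which of several known polynomials $h_i(t,\xi)\in\mathbf F_p[t,\xi]$ of bounded degree have a root $t$. Discard those that are identically zero. Let $\delta(\xi)\ne0$ be the product of the leading coefficients in $t$ of the others and of the discriminant of the squarefree part of their product. When $\delta(\xi)\neq0$, the condition depends only on the Frobenius class at $\xi$ in the splitting field of the $h_i$ over $\mathbf F_p(\xi)$. By the Chebotarev theorem for function fields, if it holds for one such $\xi$, then it holds for $\gg p$ of them. So we find a digit by testing the roots of $\delta$ and then random elements of $\mathbf F_p$. ∎

**4.3.** *Proof of Theorem 4.1: reduction to $K=E$.* The morphism $\mathrm{Res}_{K/E}f$ is smooth and satisfies (F2) and (F3). The projection $\pi\colon(\mathrm{Res}\,\mathbf A^N)_K\to\mathbf A^N_K$ is a linear surjection, hence flat. So a fibre of $\mathrm{Res}f$ in codimension at most 1 is a product of Weil restrictions of base changes of fibres of $f$ in codimension at most 1. Such a product is split, which gives (F1).

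The variety $\pi^*U'$ is integral, and it is finite étale over a dense open subset of $\mathrm{Res}\,\mathbf A^N$. Its fibre at an $E$-point $a$ of this subset is $U'_a$. Thus we may assume $K=E$.

**4.4.** *Proof of Theorem 4.1: spreading out.* After shrinking $U$, we may assume that $U=\{g\ne0\}$ and that $U'$ is defined by an irreducible polynomial $h(x,t)$, monic in $t$.

At a point of codimension at most 1, a geometrically integral open subset of the fibre extends to an open subscheme with geometrically integral fibres over a dense open part of the closure of the point. Finitely many such strata cover the complement of a closed set $Z$ of codimension at least 2. After a change of coordinates in $\mathrm{GL}_N(\mathbf Z)$, the ideal of $Z$ contains a polynomial $F_1$ monic in $x_N$ and a polynomial $F_2\ne0$ not involving $x_N$.

Spread all this out over a ring $A$ as in 3.3, in which $F_2$ and $g$ each have an invertible coefficient. Consider a specialization $b\colon A\to\mathbf Z[1/D]$, and keep the same notation for the specialized objects. By the Lang–Weil estimate and Hensel's lemma, for every sufficiently large constant $C$, independent of $b$, we have:

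$(*)$ If $p>C$, $p\nmid D$, $a\in\mathbf Z^N$, and $p$ does not divide both $F_1(a)$ and $F_2(a)$, then $V_a(\mathbf Q_p)\ne\emptyset$.

Since $E$ is closed, it suffices to prove that the following task is feasible. *Given $b$ such that $V$ has points everywhere locally and $h$ is irreducible, find $a\in\mathbf Z^N$ such that $g(a)\ne0$, $h(a,t)$ is irreducible, and $V_a$ has points everywhere locally.*

**4.5.** *Proof of Theorem 4.1: the algorithm.* Factor $D$, and let $S$ consist of its prime factors and all primes $p\le C$. Each set $\Omega_v=f(V(\mathbf Q_v))$ is open, nonempty, and defined by a fixed formula in $b$. By (F2), $\Omega_p$ meets $\mathbf Z_p^N$. Lemma 4.2 and the Chinese remainder theorem give a class $a_0+M\mathbf Z^N$ contained in $\Omega_p$ for all $p\in S$, where all prime factors of $M$ lie in $S$. Cylindrical decomposition gives, in polynomial time, a cube with rational vertices inside $\Omega_\infty$.

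Let $s$ be the total size of $b$ and these data, and set $T=2^{Cs}$. By (F2) we may dilate the cube within $\Omega_\infty$. In this way we find $a_1\equiv a_0\pmod M$ with
$$a_1+M[-T,T]^N\subset\Omega_\infty,\qquad |a_1|\le T^{O(1)}.$$
Output $a=a_1+Mu$, where $u$ is a uniformly random integer point of $[-T,T]^N$. Then $V_a$ has real points and $\mathbf Q_p$-points for all $p\in S$. By $(*)$, the output is correct unless one of the following occurs.

1. We have $g(a)F_2(a)=0$. This has probability $O(1/T)$.

2. The polynomial $h(a,t)$ is reducible. By the effective Hilbert irreducibility theorem of [CDHNV], §1.3, an irreducible $P\in\mathbf Z[u,t]$ of bounded degree, with $\deg_tP\ge1$, becomes reducible at $O\big((1+\log\|P\|)^{10}\,T^{N-1/2}(\log T)^{10(N-1)}\big)$ points of the box. Apply this to $h(a_1+Mu,t)$ with denominators cleared. The probability is $O(T^{-1/3})$.

3. A prime $p\notin S$ with $p\le T$ divides $F_1(a)$ and $F_2(a)$. These polynomials have $O(p^{N-2})$ common zeros modulo $p$. So the probability is $O(\sum_{p>C}p^{-2})=O(1/C)$.

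4. We have $F_2(a)\neq0$, and a prime $p\notin S$ with $p>T$ divides $F_1(a)$ and $F_2(a)$. We argue as in Ekedahl's sieve [Ek]. Fix $u_1,\dots,u_{N-1}$. The numerator of $F_2(a)$ is at most $T^{O(1)}$, so it has $O(1)$ prime factors exceeding $T$. Since $F_1$ is monic in $x_N$, each such factor outside $S$ divides $F_1(a)$ for $O(1)$ values of $u_N$. The probability is $O(1/T)$.

The implied constants do not depend on $C$. For large $C$ the total is less than any given $\varepsilon$. ∎

## 5. Reduction to torsors

In this section $X$ is a homogeneous space of a connected linear $E$-group $G$, with connected geometric stabilizer $H$, and we assume that $X(\mathbf Q^*)\ne\emptyset$. The first lemma carries out over $E$ the dévissage of Borovoi [B96]; see also [BCTS], §3, and [BD], §7.

**Lemma 5.1.** *There is a homogeneous space $X_1$ of $G^{\mathrm{sc}}$ such that $X_1(R)\ne\emptyset$, and such that $X_1(E)\neq\emptyset$ implies $X(E)\ne\emptyset$. Its geometric stabilizer is connected and has no nontrivial characters. If $H$ is solvable, this stabilizer is unipotent.*

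*Proof.* The quotient $X/G^{\mathrm u}$ exists, and its $E$-points lift to $X$ ([B96], Lemmas 3.1 and 3.2). So we may assume that $G$ is reductive. Replacing $G$ by a central extension by a torus, we may assume that its derived group is $G^{\mathrm{sc}}$. Both steps preserve connectedness and solvability of the stabilizer.

Choose a finite extension $L/E$ and a point of $X(L)$ whose stabilizer $H$ has split $H^{\mathrm{tor}}$. Then $G_L/H^{\mathrm{ssu}}\to X_L$ is a $G_L$-equivariant torsor under $H^{\mathrm{tor}}$. Take its Weil restriction and pull back along $X\to\mathrm{Res}_{L/E}X_L$. We get a $G$-equivariant torsor $X'\to X$ under the quasi-trivial torus $P=\mathrm{Res}_{L/E}H^{\mathrm{tor}}$. By Hilbert's Theorem 90, $X'(\mathbf Q^*)\ne\emptyset$, and hence $X'(R)\neq\emptyset$.

The variety $X'$ is homogeneous under $G\times P$. Its geometric stabilizer is the graph of a homomorphism $H\to P$ with kernel $H^{\mathrm{ssu}}$. The quotient $Z=X'/G^{\mathrm{sc}}$ is a torsor of a torus $T$. The fibres of $X'\to Z$ are homogeneous spaces of $G^{\mathrm{sc}}$ with geometric stabilizer $H^{\mathrm{ssu}}$. By Lemma 3.4(iii), $Z\simeq T$.

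Choose a resolution $1\to F\to P'\to T\to1$ with $F$ flasque and $P'$ quasi-trivial. A flasque torus over a real closed field is quasi-trivial, so $P'(R)\to T(R)$ is onto. Since $P'$ is open in an affine space, Lemma 3.4(ii) shows that $T(E)$ is dense in $T(R)$. Thus some $E$-point of $Z$ lies in the image of $X'(R)$, which is open and nonempty. Let $X_1$ be the fibre over this point. ∎

**Proposition 5.2.** *There is a torsor $Y$ of $G^{\mathrm{sc}}$ such that $Y(R)\ne\emptyset$, and such that $Y(E)\ne\emptyset$ implies $X(E)\ne\emptyset$.*

*Proof.* By Lemma 5.1 we may assume that $G=G^{\mathrm{sc}}$, that $H/H^{\mathrm u}$ is semisimple, and that $X(R)\ne\emptyset$. Over a number field, such a homogeneous space has a rational point as soon as it has points at the real places ([B93], Corollary 7.4). So we still have $X(\mathbf Q^*)\neq\emptyset$.

Suppose that $H\ne H^{\mathrm u}$. Consider the vector bundle on $X$ whose fibre at $x$ is $\mathrm{Lie}(H_x/H_x^{\mathrm u})$, where $H_x$ is the stabilizer of $x$. Over $\overline E$, the $G$-invariant functions on this bundle are the $H$-invariant polynomials on $\mathrm{Lie}(H/H^{\mathrm u})$. They form a graded polynomial ring, so the same is true over $E$. Restricting homogeneous generators to the open set $V$ of regular elements, we get $f\colon V\to\mathbf A^N_E$.

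By Kostant [Ko], $f$ is smooth and surjective, and each geometric fibre is a single $G$-orbit. This gives (F1). Scalar multiplication gives (F2), and (F3) holds because $V(\mathbf Q^*)\ne\emptyset$.

Over the complement $U$ of the discriminant, the stabilizers are the preimages in the $H_x$ of maximal tori of $H_x/H_x^{\mathrm u}$. They are connected and solvable. Their toric quotients descend to a torus $\mathcal T$ over $U$, whose geometric monodromy group is the Weyl group of $H/H^{\mathrm u}$.

Apply Theorem 4.1 to the splitting cover of $\mathcal T$. We get $a\in U(E)$ such that $V_a$ is locally soluble and, for almost all $j$, the Galois group of the splitting field of $(\mathcal T_a)_j$ contains a Coxeter element. A Coxeter element fixes no nonzero character. By Chebotarev's theorem $(\mathcal T_a)_j$ is anisotropic at some prime, so its group $Ш^2$ vanishes. By [B93], Theorem 7.3, the Hasse principle holds for a homogeneous space of a simply connected group with connected stabilizer whose toric quotient has $Ш^2=0$. Hence $V_a(\mathbf Q^*)\ne\emptyset$.

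Since $V_a$ maps to $X$, Lemma 5.1 applied to $V_a$ reduces us to the case where $H$ is unipotent. In that case the Springer class of $X$ is neutral, so there is an equivariant morphism $Y\to X$ from a $G$-torsor ([B93], §§4 and 7). Its fibre over an $R$-point is a torsor of a unipotent $R$-group, hence trivial. So $Y(R)\ne\emptyset$. ∎

## 6. Torsors of simply connected groups

**Theorem 6.1.** *Let $G$ be a semisimple simply connected $E$-group. Every $G$-torsor with an $R$-point has an $E$-point.*

In 6.2–6.4, $\Phi$ is an irreducible simply laced root system of rank at least 2, with Weyl group $W$ and weight lattice $\Lambda$. Every root is primitive in $\Lambda$, because it pairs to $-1$ with some coroot. The first lemma is a special case of Klyachko's results on generic tori [Kl]; we include a proof.

**Lemma 6.2.** *Let $T$ be a torus over a number field, with character lattice $\Lambda$. Suppose that the Galois group acts through a group $\Gamma$ with $W\subset\Gamma\subset\mathrm{Aut}(\Phi)$. Then $Ш^1(T)=0$.*

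*Proof.* Set $M=\Lambda\otimes\mathbf Q/\mathbf Z$. By Tate–Nakayama duality and Chebotarev's theorem, it suffices to show that a class in $H^2(\Gamma,\Lambda)=H^1(\Gamma,M)$ vanishes if it vanishes on all cyclic subgroups.

Let $c$ be a cocycle representing such a class. Let $\alpha_i$, $s_i$ and $\omega_i$ be the simple roots, simple reflections and fundamental weights. Since $c(s_i)\in(1-s_i)M$, we have $c(s_i)=\alpha_i\otimes t_i$ for some $t_i\in\mathbf Q/\mathbf Z$. For $m=\sum\omega_i\otimes t_i$ we get $c(s_i)=(1-s_i)m$ for all $i$. So we may assume that $c$ vanishes on $W$.

As $W$ is normal in $\Gamma$, the values of $c$ then lie in $M^W$. An element $m\in M^W$ satisfies $\alpha_i\otimes\langle m,\alpha_i^\vee\rangle=0$ for all $i$. Since the $\alpha_i$ are primitive, $m=0$. ∎

**Lemma 6.3.** *Let $G$ be simply connected of type $\Phi$ over an algebraically closed field of characteristic 0. The centralizers of the regular elements of $G$ form a smooth commutative group scheme. Generically it is a maximal torus with monodromy group $W$. Outside a closed subset of codimension at least 2, every element of $G$ is regular with connected centralizer. The same statements hold for centralizers in $G$ of elements of $\mathfrak g=\mathrm{Lie}(G)$.*

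*Proof.* We use [Ste] for $G$; the argument for $\mathfrak g$ is the same, with [Ko]. The adjoint quotient $G\to T/W$ is flat, and it is smooth on the regular locus $G^{\mathrm{reg}}$, whose complement has codimension 3. Each fibre contains exactly one regular class. Hence
$$G\times G^{\mathrm{reg}}\to G^{\mathrm{reg}}\times_{T/W}G^{\mathrm{reg}},\qquad(g,z)\mapsto(gzg^{-1},z),$$
is a fibrewise smooth morphism of smooth $G^{\mathrm{reg}}$-schemes, so it is smooth. The centralizer scheme is the preimage of the diagonal. Generically it is the twist of $T$ by the connected $W$-cover $G/T\times T\to G$, and it is commutative by flatness.

Outside codimension 2, the semisimple part $s$ of a regular element is killed by at most one pair of roots $\pm\alpha$. The group $Z_G(s)$ is connected, and its centre is a maximal torus or $\ker\alpha$. The latter is connected, since $\alpha$ is primitive. The centralizer of the regular element is the product of this centre and a unipotent group, so it is connected. ∎

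**Proposition 6.4.** *Let $K/E$ be finite, and let $f\colon V\to\mathbf A^N_K$ be smooth. Suppose that over a dense open set $U$ it is a torsor of a torus with character lattice $\Lambda$, whose monodromy group lies between $W$ and $\mathrm{Aut}(\Phi)$. If $f$ satisfies (F1)–(F3), then $V(K)\neq\emptyset$.*

*The same holds if (F1)–(F3) are assumed only for $V\sqcup\mathbf A^N_{K'}\to\mathbf A^N_K$, where $K'/K$ is a finite extension over which the torsor $V_U$ becomes trivial.*

*Proof.* Theorem 4.1 gives $a\in U(K)$ at which the Galois group of the splitting field is the full monodromy group and the fibre is locally soluble. In the second case, a local point of the extra component embeds $K'_j$ in the completion, and so yields a local point of $(V_a)_j$. Thus $V_a$ is locally soluble in both cases. By Lemma 6.2, $V_a(K^*)\ne\emptyset$. By 3.5, $V_a(K)\ne\emptyset$. ∎

Call a finite extension $K$ of $E$ *imaginary* if it has no ordering. By Lemma 3.4(ii), the orderings of $K$ correspond to the $E$-embeddings $K\to R$. So $K$ is imaginary if and only if almost all $K_j$ are totally imaginary.

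**Lemma 6.5.** *Let $K$ be imaginary. Then $\mathrm{cd}(K)\le2$, and index equals exponent for central simple $K$-algebras.*

*Proof.* Let $A$ be a central simple $K$-algebra and let $c\in K^\times$. We first show that $c$ is a reduced norm. Since $A$ and $M_3(A)$ have the same reduced norms, we may assume $n=\deg A\ge3$. Set
$$V=\{(u,x)\in A\times A:\ u\text{ is regular},\ xu=ux,\ \mathrm{Nrd}(x)=c\},$$
and let $f(u,x)=u$. Over the regular locus, $V$ is a torsor of the centralizer of $u$ in $\mathrm{SL}_1(A)$; over $\overline K$ it has the section $x=c^{1/n}$. Lemma 6.3, applied to the trace-free part of $u$, gives smoothness, (F1) and the monodromy condition. Scaling $u$ gives (F2).

Over a non-real local field the equation $\mathrm{Nrd}(x)=c$ has a solution, hence a regular one, and we can take $u=x$. This gives (F3). By Proposition 6.4, $c$ is a reduced norm.

The same holds over all finite extensions of $K$. By the theorem of Merkurjev and Suslin ([Se], II.4.5), this is equivalent to $\mathrm{cd}(K)\le2$.

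Now let $e$ be the exponent of $A$, and let $X$ be the variety of right ideals of $A$ of reduced dimension $e$. It is homogeneous under $\mathrm{SL}_1(A)$ with parabolic stabilizers. Index equals exponent over number fields, so $X(K^*)\neq\emptyset$. We have just proved that $H^1(K,\mathrm{SL}_1(A))=1$. Proposition 5.2, applied to $\mathrm{Res}_{K/E}X$, therefore gives $X(K)\ne\emptyset$. So the index of $A$ divides $e$. ∎

**Proposition 6.6.** *Let $K$ be imaginary, and let $G$ be an absolutely almost simple simply connected $K$-group. Then $H^1(K,G)=1$. If $G$ is not of type $A$, it is isotropic.*

*Proof.* By [CTGP], Theorem 1.2, $H^1$ vanishes for simply connected groups without $E_8$-factors over any field of characteristic 0 and cohomological dimension at most 2 over whose finite extensions index equals exponent. By Lemma 6.5, this applies to $K$.

Let $G$ be split of type $E_8$, and let $Y$ be a right $G$-torsor. As in Steinberg's proof of Serre's Conjecture I [Ste], we pass to tori by means of a cross-section. Let $\Sigma\subset\mathfrak g$ be the Kostant slice of a principal $\mathfrak{sl}_2$-triple, with associated cocharacter $\lambda$. Consider the natural map
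$$f\colon Y\times\Sigma\to\mathfrak g_Y:=(Y\times\mathfrak g)/G,$$
whose target is a $K$-vector space. Over $\overline K$ it becomes $(g,s)\mapsto\mathrm{Ad}(g)s$. By [Ko], it is a torsor of the centralizer scheme over the regular locus. So Lemma 6.3 gives smoothness, (F1) and the monodromy condition. The action
$$t\cdot(y,s)=\big(y\lambda(t),\ t^2\mathrm{Ad}(\lambda(t))^{-1}s\big)$$
gives (F2), with all weights equal to 2. Condition (F3) follows from Kneser's theorem that $H^1$ of a simply connected group over a $p$-adic field vanishes. By Proposition 6.4, $Y$ is trivial. Since $\mathrm{Aut}(G)=G$, every $K$-group of type $E_8$ is split. This proves the first assertion.

If $G$ is not of type $A$, then almost all $G_j$ are isotropic, because $K_j$ is totally imaginary ([PR], Chapter 6). So the variety of proper parabolic subgroups of $G$ has a $K^*$-point. By 3.5, the component containing this point is geometrically connected, and so it is a homogeneous space of $G$. It has a $K$-point, by the first assertion and Proposition 5.2 applied to its Weil restriction. ∎

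**6.7.** *Proof of Theorem 6.1: first reduction.* By Shapiro's lemma, it suffices to treat an absolutely almost simple simply connected group $G$ over a finite extension $K$ of $E$, and a right torsor $Y$ which is trivial over every real closure of $K$. By 3.3 and Kneser's theorem, $Y$ is locally soluble. By Proposition 6.6, we may assume that $K$ is not imaginary.

By Lemma 6.5, $\mathrm{cd}(K(\sqrt{-1}))\le2$. For such a field, Bayer-Fluckiger and Parimala [BP] proved that $H^1(K,G)$ injects into the product of the corresponding sets over the real closures, if $G$ is classical or of type $G_2$ or $F_4$. The remaining types are $D_4$, $E_6$, $E_7$ and $E_8$. They are simply laced, so 6.2–6.4 apply to them.

**6.8.** *Proof of Theorem 6.1: a parametrization over a quadratic extension.* Spread $G$ out to a semisimple group scheme over a finite étale algebra over a ring $A$ as in 3.3, and let $D\in E$ be as defined there. Then $G_j$ is quasi-split at all finite places not dividing $D_j$. Set
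$$K'=K\big(\sqrt{1-8D}\big).$$
This is a quadratic extension of $K$, and it is imaginary. The places dividing $D_j$ split in $K'_j$. So $G_j$ is quasi-split over the completion of $K'_j$ at every place of $K_j$ that does not split.

By Proposition 6.6, there is a point $y_0\in Y(K')$, and $G_{K'}$ has a pair of opposite proper parabolic subgroups. Let $U^\pm$ be their unipotent radicals, and let
$$\mu\colon(U^+\times U^-)^m\to G_{K'}$$
be the product map. Its source is an affine space.

For any such triple $(G,U^+,U^-)$ over a field $F$ of characteristic 0 with $G$ quasi-split, the group $G(F)$ is generated by $U^\pm(F)$. This follows from the Kneser–Tits property of quasi-split groups and [BT], Proposition 6.2. The number of factors needed is bounded in terms of the type. Indeed, these triples can be defined by equations of bounded format, so otherwise an ultraproduct of them would contradict the generation statement. We choose $m$ beyond this bound and define
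$$\psi\colon\mathbf A^n_{K'}\to Y_{K'},\qquad(s,s')\mapsto y_0\,\mu(s)\,\mu(s').$$
This map has three properties.

(a) For almost all $j$, the map $\psi_j$ is onto on points over the completion of $K'_j$ at every non-split place of $K_j$.

(b) It is smooth outside a closed set of codimension at least 2. Indeed, it is smooth at $(s,s')$ as soon as the dominant map $\mu$ is smooth at $s$ or at $s'$.

(c) Its generic fibre is geometrically integral. Indeed, over the field $\overline K(Y)$, where $G$ is split, this fibre is regular and connected and has a rational point.

Set $Y'=\mathrm{Res}_{K'/K}Y_{K'}$ and $O=\mathrm{Res}_{K'/K}(\mathbf G_m\times\mathbf A^n)$. Then $O$ is the complement in $\mathbf A^N_K$, $N=2n+2$, of the divisor $N_{K'/K}(x_0)=0$. The map $(x_0,x)\mapsto\psi(x/x_0)$ induces $\Psi\colon O\to Y'$. It is invariant under scaling, and it again has properties (b) and (c).

**6.9.** *Proof of Theorem 6.1: descent.* Over $K'$ we have $Y'=Y\times Y$. For a pair $(y_1,y_2)$, define $z\in G$ by $y_2=y_1z$. Consider
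$$\mathcal C=\{(y_1,y_2,y)\in Y'\times Y:\ z\text{ is regular},\ y\in y_1Z_G(z)\}.$$
Exchanging $y_1$ and $y_2$ replaces $z$ by $z^{-1}$. It preserves the group $Z_G(z)$ and the coset $y_1Z_G(z)=y_2Z_G(z)$. Hence this group scheme and its torsor $\mathcal C$ are defined over $K$. Over $K'$ the torsor has the section $y=y_1$.

Let $V\to O\subset\mathbf A^N_K$ be the pullback of $\mathcal C$ by $\Psi$. The map $(y_1,y_2)\mapsto z$ is a trivial fibration with fibre $Y$. So by Lemma 6.3 and (b), $V$ is smooth over $O$, with geometrically integral fibres in codimension at most 1. By (c), its generic fibre is a torsor of a maximal torus of $G$ with geometric monodromy group $W$.

We check (F1)–(F3) for $V\sqcup\mathbf A^N_{K'}$. The function field of the divisor $N_{K'/K}(x_0)=0$ contains $K'$, so the second component makes the fibre there split. This gives (F1), and scaling gives (F2).

For (F3), let $v$ be a place of $K_j$, and drop the index $j$. If $v$ splits in $K'$, the second component has a $K_v$-point. Otherwise choose $y\in Y(K_v)$ and a maximal $K_v$-torus $T\subset G$. By Zariski density there is $t\in T(K'_v)$ such that $t^{-1}\bar t$ is regular, where the bar denotes conjugation over $K_v$. Then $(yt,\,y\bar t,\,y)$ is a $K_v$-point of $\mathcal C$. By (a), it lifts to $V$.

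Proposition 6.4 now gives a $K$-point of $V$, and its image in $Y$ is a $K$-point. This completes the proof of Theorem 6.1. ∎

## 7. Proof of the main theorem

Encode $k=\mathbf Q[t]/(f)$, the point $b\in B(k)$, and homogeneous coordinates of a point of $\mathbf P^n(k)$ by rational tuples of fixed lengths. Let $\rho$ be the task of finding a point of $\mathcal X_b(k)$, for $f$ monic irreducible of degree $d$ and $b$ admissible. A proposed solution can be tested in polynomial time. By Proposition 3.2, it suffices to show that every closed field $E$ is closed under $\rho$.

Let $(f,b)$ be a tuple over $E$ almost all of whose specializations lie in the domain of $\rho$. Then $K=E[t]/(f)$ is a field and $b\in B(K)$. The point $b$ is admissible, because admissibility is constructible. The variety $X=\mathcal X_b$ has a $K^*$-point, and we must show that it has a $K$-point.

In case (b) of 1.2, consider the connected component of $X$ containing this $K^*$-point. It is geometrically connected, since $K$ is algebraically closed in $K^*$. So it is a torsor of the identity component of $\mathcal G_b$. Thus in both cases we may assume that $X$ is a homogeneous space of a connected group with connected geometric stabilizers.

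The $E$-variety $\mathrm{Res}_{K/E}X$ is then a homogeneous space of the same kind, and it has a $\mathbf Q^*$-point. By Proposition 5.2 and Theorem 6.1, it has an $E$-point. Hence $X(K)\ne\emptyset$, which proves Main Theorem 1.4. ∎
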